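\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{\bf Polynomial Erdős–Pósa Bounds for\\ Immersions of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that there is a polynomial $f$ such that, for every graph $H$ with $h>0$ edges and every $k$, each 4-edge-connected or Eulerian graph contains either $k$ edge-disjoint $H$-immersions or $f(h,k)$ edges meeting all $H$-immersions. This follows from a theorem about all host graphs and arbitrary families of routing problems labelled by a finite group. Its bound is polynomial in $h$, in $k$, and in the height of the largest wall whose degree-three vertices are pairwise separated by cuts of at most three edges. The theorem also gives the Erdős–Pósa property for rooted and for totally odd immersions in 4-edge-connected graphs, and for disconnected planar subcubic graphs in all graphs.
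\end{abstract}

\noindent{\bf keywords:} Erdős–Pósa properties, Graph immersions, Group-labelled graphs, Edge-disjoint paths

\section{Introduction}

Graphs are finite and undirected. They may have parallel edges, but only the quotients defined in Section~\ref{sec:def} may have loops. An \emph{$H$-immersion} in $G$ consists of an injection $\phi:V(H)\to V(G)$ and pairwise edge-disjoint paths, one from $\phi(u)$ to $\phi(v)$ for each edge $uv$ of $H$. A type of subgraph has the \emph{edge Erdős–Pósa property} in a class $\mathcal G$ if, for some function $f$, every $G\in\mathcal G$ contains either $k$ edge-disjoint subgraphs of this type or $f(k)$ edges meeting all of them. The function $f$ is the \emph{gap}.

The subject began with the theorem of Erdős and Pósa on vertex-disjoint cycles~\cite{EP}, which Robertson and Seymour extended to models of planar minors~\cite{RS5}. For immersions, two kinds of results are known. Giannopoulou, Kwon, Raymond and Thilikos~\cite{GKRT} proved the edge property in all graphs when $H$ is connected, planar and subcubic, with a gap polynomial in both $k$ and $|E(H)|$. They showed that the property fails for some other graphs $H$, and asked whether connectivity is needed. They also pointed to the problem of finding the host classes in which every $H$ has the property. Liu~\cite{Liu} proved that the 4-edge-connected graphs and the Eulerian graphs are such classes, and Kakimura and Kawarabayashi~\cite{KaKa} treated complete graphs $H$ in 4-edge-connected hosts. Liu's theorem comes with no polynomial bound, in $k$ or in the size of $H$.

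We show that the generality of \cite{Liu} and the polynomial gap of \cite{GKRT} hold together. A \emph{bond} is a minimal non-empty edge cut. Neither 4-edge-connected graphs nor Eulerian graphs have a bond of size three.

\begin{theorem}\label{thm:imm}
There is a polynomial $f$ with the following property. Let $H$ be any graph with $h>0$ edges, let $k\ge1$, and let $G$ be a graph with no bond of size three. Then $G$ contains $k$ edge-disjoint $H$-immersions or a set of at most $f(h,k)$ edges meeting all $H$-immersions.
\end{theorem}

Our main result makes no assumption on $G$, and replaces $H$ by an arbitrary family of routing problems. Let the edges of $G$ be labelled by a finite group $\Gamma$ (see Section~\ref{sec:def}). A \emph{demand} is a triple $(u,v,\gamma)$ of two vertices and a group element, with $u\ne v$ or $\gamma\neq1$. A \emph{request} is a non-empty list of demands. A \emph{routing} of a request consists of pairwise edge-disjoint trails, one from $u$ to $v$ with label $\gamma$ for each of its demands $(u,v,\gamma)$. For a family $\mathcal D$ of requests, a \emph{$\mathcal D$-routing} is a routing of any member of $\mathcal D$.

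Call a wall in $G$ \emph{thin} if every two of its degree-three vertices are separated in $G$ by a cut of at most three edges. Let $w(G)$ be the largest $r$ such that $G$ contains a thin $r$-wall, or $2$ if there is none.

\begin{theorem}\label{thm:main}
For every finite group $\Gamma$ there is a polynomial $f_\Gamma$ with the following property. Let $G$ be a $\Gamma$-labelled graph, let $\mathcal D$ be a family of requests with at most $h$ demands each, and let $k\ge1$. Then $G$ contains $k$ edge-disjoint $\mathcal D$-routings or a set of at most $f_\Gamma(h,k,w(G))$ edges meeting all $\mathcal D$-routings.
\end{theorem}

The bound does not depend on $|\mathcal D|$, and the requests need not be connected in any sense. Besides Theorem~\ref{thm:imm}, we obtain the following.

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{thm:imm}, with a suitable polynomial, also holds in the following settings.
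\begin{enumerate}
\item[\rm(a)] $G$ has no bond of size three, and the map $\phi$ must belong to an arbitrary prescribed set of injections.
\item[\rm(b)] $G$ has no bond of size three, and the immersions are \emph{totally odd}: every edge of $H$ is represented by a trail of odd length.
\item[\rm(c)] $G$ is arbitrary, and $H$ is planar and subcubic but not necessarily connected.
\end{enumerate}
\end{corollary}

Part (c) answers the question from \cite{GKRT} about connectivity. Theorem~\ref{thm:main} also contains the theorem of Kawarabayashi and Kobayashi~\cite{KKodd} on edge-disjoint odd cycles in 4-edge-connected graphs.

The proof has two parts. In Section~\ref{sec:switch} we show that, once the terminals are known, $G$ can be partitioned into subgraphs that behave like single vertices, so that the quotient has polynomially bounded degree and treewidth (Theorem~\ref{thm:partition}). This part builds on known methods: the rerouting lemma of Robertson and Seymour~\cite{RS13}, its use in line graphs of 4-edge-connected graphs~\cite{KKedp} (see also \cite{CDKS}), and the enlargement of the group generated by a clique minor or an immersion~\cite{GG,MMW}.

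In Section~\ref{sec:ep} we deduce that only an initial and a final segment of each trail matter. We then use the minimax theorem to construct $k$ probability distributions on routings, such that the segments of independent samples are disjoint with positive probability. This avoids any classification of partial immersions into types, which is why the bound is polynomial in $h$. The use of linear programming duality is inspired by Alon's work on $d$-intervals~\cite{Alon}.

\section{Definitions and preliminary results}\label{sec:def}

The group $\Gamma$ is fixed, and all polynomials may depend on it. We set $q=|\Gamma|$ and $\ell=\lfloor\log_2q\rfloor$.

\paragraph{Graphs.}
For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. Recall that $d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y)$. A \emph{separation} is a pair $(X,Y)$ of vertex sets covering $V(G)$ with no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. An \emph{edge-block} is a component of the graph obtained by deleting all bridges. A trail $P$ meets an edge-block $K$ in a single subtrail $P^K$, which may be empty.

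\paragraph{Labels.}
A \emph{$\Gamma$-labelling} assigns mutually inverse elements of $\Gamma$ to the two orientations of each edge. The \emph{label} of a walk is the product of the labels of its edges, in order. \emph{Shifting} by $\varphi:V(G)\to\Gamma$ replaces the label $\gamma$ of each edge from $x$ to $y$ by $\varphi(x)\gamma\varphi(y)^{-1}$. We use the following consequence of a theorem of Pap~\cite{Pap}, as stated in \cite[Theorem~3.1]{MMW}.

\begin{proposition}\label{pap}
Let $A$ be a set of vertices of a $\Gamma$-labelled graph, $\Lambda$ a subgroup of $\Gamma$, and $n\ge1$. Among the paths with both ends in $A$ and label outside $\Lambda$, either $n$ are vertex-disjoint, or all are met by a set of at most $2n-2$ vertices.
\end{proposition}

In the first case we may pass to subpaths and assume that no internal vertex lies in $A$.

\paragraph{Walls.}
The \emph{elementary $r$-wall} is obtained from the grid with $r$ rows of $2r$ vertices by deleting every second vertical edge in a brick pattern, and then the two vertices of degree one. An \emph{$r$-wall} is a subdivision of it. An $r$-wall has $r$ disjoint \emph{rows}, coming from the rows of the grid, and $r$ disjoint vertical paths, its \emph{columns}. Every row meets every column. The vertices of degree three are the \emph{nails}, and each lies on one row and one column. The \emph{pegs} are the vertices that have degree two in the elementary wall. Both ends of each row are pegs.

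We need the polynomial grid theorem~\cite{CC} and the following consequence of the flat wall theorem of Kawarabayashi, Thomas and Wollan~\cite{KTW}.

\begin{proposition}\label{flat}
There is an increasing polynomial $g$ such that, for all $r\ge2$ and $t\geq1$:
\begin{enumerate}
\item[\rm(a)] Every graph of treewidth at least $g(r)$ contains an $r$-wall.
\item[\rm(b)] Let $J$ have no $K_t$ minor, and let $W$ be a $g(r+t)$-wall in $J$. Then there are a set $A$ of at most $g(t)$ vertices, an $r$-wall $W'\subseteq W\setminus A$ with outer cycle $C$, and a separation $(Y_1,Y_2)$ of $J\setminus A$ such that $Y_1\cap Y_2\subseteq V(C)$, $V(W')\subseteq Y_2$, all pegs of $W'$ lie in $Y_1$, and $J[Y_2]$ has no two disjoint paths whose ends lie in $Y_1\cap Y_2$ and alternate on $C$.
\end{enumerate}
\end{proposition}

\paragraph{Tangles.}
We use a variant of the edge-tangles of \cite{Liu}. A \emph{tangle of order $\theta$} declares, for each $X\subseteq V(G)$ with $d(X)<\theta$, one of $X$ and $V(G)\setminus X$ to be \emph{large} and the other to be \emph{small}, so that any three large sets have a common vertex. For example, each vertex $v$ defines a tangle, whose large sets contain $v$. The next observation is immediate from the definition.

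\begin{observation}\label{tangle}
If $X$ and $Y$ are large and $d(X\cap Y)<\theta$, then $X\cap Y$ is large. Hence, if a large set is partitioned so that $d(X)<\theta$ for every union $X$ of parts, then one of the parts is large.
\end{observation}

\paragraph{Switches.}
A \emph{region} is a connected subgraph $R$ of $G$. We write $\partial R$ for the set of edges that are not in $R$ but have an end in $R$. A \emph{port} of $R$ is a pair $(e,v)$, where $e\in\partial R$ and $v\in V(R)$ is an end of $e$. A walk from a port $(e,u)$ to a port $(e',v)$ means a walk from $u$ to $v$.

A region $R$ is a \emph{switch} if, for all distinct ports $x_1,y_1,\dots,x_p,y_p$ and all walks $W_i$ in $R$ from $x_i$ to $y_i$, there are pairwise edge-disjoint trails in $R$ with the same ends and labels as $W_1,\dots,W_p$. Every single vertex is a switch.

A \emph{switch partition} is a family of vertex-disjoint switches covering $V(G)$. The edges lying in none of them are \emph{external}. The \emph{quotient} is the graph obtained by contracting each switch to a vertex, so its edges are the external edges. An \emph{assembly} is a region formed by some of the switches and some external edges.

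\begin{observation}\label{straighten}
Let $W_1,\dots,W_p$ be walks in an assembly $R$ between $2p$ distinct ports of $R$. If each external edge is traversed at most once in total, then $R$ contains edge-disjoint trails with the same ends and labels.
\end{observation}

Indeed, the passages of the walks through any one switch use distinct ports of that switch, so they can be replaced by edge-disjoint trails.

\section{From clique minors to switch partitions}\label{sec:switch}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:partition}
There is a polynomial $\rho$ with the following property. Let $G$ be a connected bridgeless $\Gamma$-labelled graph with $w(G)\le w$, and let $m\ge1$. Obtain $G^+$ by attaching at most $m$ pendant edges to $G$. Then $G^+$ has a switch partition in which the pendant edges are external, each switch has at most $\rho(m,w)$ ports, and the quotient has treewidth less than $\rho(m,w)$.
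\end{theorem}

We need four lemmata. The first is a variant of \cite[(5.3)]{RS13} that leaves most branch sets untouched. Its proof follows the original one.

\begin{lemma}\label{attach}
Let $Z$ be a set of $z$ vertices of a graph $J$, and let $V_1,\dots,V_p$ be disjoint non-empty vertex sets, where $p\ge2z$. Call $V_i$ \emph{clean} if it misses $Z$. Suppose that:
\begin{enumerate}
\item[\rm(a)] each clean set induces a connected subgraph and has an edge to every other $V_j$, and if $V_j$ is not clean then every component of $J[V_j]$ meets $Z$;
\item[\rm(b)] no separation $(X,Y)$ of order less than $z$ has $Z\subseteq X$ and $V_i\subseteq Y\setminus X$ for some $i$.
\end{enumerate}
Then there are a family $\mathcal C$ of at least $p-z$ clean sets and $z$ disjoint paths that start in $Z$, end in distinct members of $\mathcal C$, and have no other vertex in a member of $\mathcal C$.
\end{lemma}

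\begin{proof}
We use induction on $|V(J)|$. If all clean sets are singletons, they form a clique with at least $p-z\ge z$ vertices. By (b) and Menger's theorem, there are $z$ disjoint paths from $Z$ to this clique, and we are done.

Otherwise, contract an edge $e$ inside a clean set. If (b) still holds, we apply induction and expand $e$. If not, then $J$ has a separation $(X,Y)$ of order exactly $z$ such that $Z\subseteq X$, some $V_i$ lies in $Y\setminus X$, and both ends of $e$ lie in $Z'=X\cap Y$. As $Z'\ne Z$, we have $Y\neq V(J)$.

Consider $J[Y]$, $Z'$, and the sets $V_j\cap Y$. These sets are non-empty, because $V_i$ is clean. A component of $J[V_j\cap Y]$ that misses $Z'$ is a component of $J[V_j]$ that misses $Z$. In that case $V_j$ is clean and lies in $Y\setminus X$. This gives (a). Condition (b) is inherited, since a separation $(X',Y')$ violating it would give the separation $(X\cup X',Y')$ of $J$. So induction yields a family $\mathcal C$ and paths from $Z'$. By (b) and Menger's theorem, $J[X]$ contains $z$ disjoint paths from $Z$ to $Z'$. Concatenating the two sets of paths completes the proof.
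\end{proof}

A \emph{frame} in a $\Gamma$-labelled graph is a family of disjoint trees together with one edge, called a \emph{link}, between every two of them, such that all tree edges and links have label $1$. Let $1\in\Sigma\subseteq\Gamma$. The frame is \emph{$(\Sigma,n)$-rich} if, for every $s\in\Sigma$, the graph has $n$ oriented edges with label $s$ whose ends lie in $2n$ different trees.

\begin{lemma}\label{grow}
Let $n\ge1$, let $J$ contain a $(\Sigma,300q^3n^2)$-rich frame, and let $\Lambda$ be the subgroup generated by $\Sigma$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] After a shift, $J$ contains a $(\Sigma\cup\{\gamma\},n)$-rich frame for some $\gamma\notin\Lambda$.
\item[\rm(ii)] There are a set $X$ of at most $8qn$ vertices and a family $\mathcal F$ of at least $56qn$ trees of the frame with the following property. Let $J_0$ be a 2-connected induced subgraph of $J\setminus X$ containing two trees of $\mathcal F$. Then every walk in $J_0$ whose ends lie in frame trees contained in $J_0$ has its label in $\Lambda$.
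\end{enumerate}
\end{lemma}

\begin{proof}
Call a path \emph{bad} if its label is outside $\Lambda$. Since the frame is rich enough, we can greedily choose $p=4(4qn+1)\le 20qn$ disjoint subfamilies $\mathcal A_1,\dots,\mathcal A_p$ of its trees, each $(\Sigma,7qn)$-rich and of size at most $14q^2n$. For each $j$, contract the trees of $\mathcal A_j$ in $J$, discard loops, and apply Proposition~\ref{pap} to the contracted vertices.

Suppose that for some $j$ we obtain $qn$ disjoint bad paths. Then $n$ of them have the same label $\gamma$. Shift at their internal vertices so that only the last edge of each has a label other than $1$. Add the interior of each path to the tree where it starts. Then $\mathcal A_j$ satisfies (i).

So for each $j$ we obtain a hitting set of size less than $2qn$. It consists of some trees of $\mathcal A_j$ and a set $X_j$ of vertices outside these trees. Join $j$ to $j'$ if $X_j$ meets a tree of $\mathcal A_{j'}$. The resulting graph has at most $2qnp$ edges, so by Turán's theorem it has an independent set of size four, say $\{1,2,3,4\}$. Put $X=X_1\cup\dots\cup X_4$ and $\mathcal F=\mathcal A_1\cup\dots\cup\mathcal A_4$. The trees of $\mathcal F$ avoid $X$.

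Let $F$ be the union of the trees of $\mathcal F$ and the links between them. Obtain $F^*$ from $F$ by repeatedly deleting vertices of degree one. For $T\in\mathcal F$, every leaf of the tree $T\cap F^*$ is an end of a link. It follows that $F^*$ is 2-connected.

\smallskip
\noindent\emph{Claim:} No bad path in $J\setminus X$ has both ends in $F^*$.

\smallskip
\noindent\emph{Proof of claim:} Choose such a path $P$ with as few edges outside $F$ as possible, and then as short as possible. Let $u,u'$ be its ends. No internal vertex of $P$ lies in $F^*$, since otherwise one of the two resulting subpaths would be bad.

Suppose that $P$ meets a tree $T\in\mathcal F$ containing neither $u$ nor $u'$. Take a shortest path $S$ in $T$ from $F^*$ to $P$, and let $v$ be its end on $P$. The vertex $v$ splits $P$ into two subpaths, and one of them forms a bad path together with $S$. The other one leaves $T$ from $v$ without passing through $F^*$, so it has an edge outside $F$. This contradicts the choice of $P$. Thus $P$ meets only the trees of $\mathcal F$ that contain $u$ or $u'$.

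If $u$ and $u'$ lie in the same tree $T$, extend the path between them in $T\cap F^*$ to two distinct leaves. These leaves have links to two different trees. So in either case $P$ extends inside $F^*$ to a bad path that ends in two different trees of $\mathcal F$ and meets at most three trees of $\mathcal F$. Choose $j\le4$ so that $\mathcal A_j$ contains none of these trees. Extend the path inside $F^*$, through its two end trees and two links, to two trees of $\mathcal A_j$ outside the $j$th hitting set. The result is a bad path avoiding that hitting set, a contradiction. This proves the claim.

\smallskip
Let $J_0$ be as in (ii). Choose vertices $a,b$ of $F^*$ in two trees of $\mathcal F$ contained in $J_0$. The graph $J_1=J_0\cup F^*$ is 2-connected. Hence its vertices can be ordered from $a$ to $b$ so that every other vertex has an earlier and a later neighbour~\cite{LEC}. For each vertex $v$, fix an increasing path from $a$ to $v$ and an increasing path from $v$ to $b$, with labels $\alpha(v)$ and $\beta(v)$. If an edge from $x$ to a later vertex $y$ has label $\gamma$, the claim shows that $\alpha(x)\gamma\beta(y)$ and $\alpha(y)\beta(y)$ lie in $\Lambda$. So $\alpha(x)\gamma\alpha(y)^{-1}\in\Lambda$. Therefore every closed walk at $a$ in $J_1$ has its label in $\Lambda$. A walk as in (ii) extends, through trees and links in $J_0$, to a closed walk at $a$ with the same label. This proves (ii).
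\end{proof}

Now let $G$ and $G^+$ be as in Theorem~\ref{thm:partition}. Among the switch partitions of $G^+$ in which the pendant edges are external, fix one with the fewest external edges. Let $Q$ be its quotient.

A \emph{half-edge} is a port of one of its switches, so each external edge has two halves. The \emph{half-edge graph} $J$ has the half-edges as vertices, and two kinds of edges.
\begin{itemize}
\item The two halves of each external edge $e$ are joined by an edge labelled like $e$.
\item For distinct ports $x,y$ of the same switch $B$, and each $\gamma$ that is the label of a walk in $B$ from $x$ to $y$, there is an edge from $x$ to $y$ with label $\gamma$.
\end{itemize}
The ports of a switch thus form a clique. Disjoint paths in $J$ yield walks in $G^+$ with the same labels that together traverse each external edge at most once.

When we shift $J$ by $\varphi$, we also replace the label $\gamma$ of a walk of $G^+$ from a half-edge $x$ to a half-edge $y$ by $\varphi(x)\gamma\varphi(y)^{-1}$. This preserves the correspondence above, and it does not affect which regions are switches.

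Let $R$ be an assembly. A half-edge is \emph{at} $R$ if it is a port of a switch in $R$, and it is \emph{inner} if moreover its edge belongs to $R$. Let $R^\circ$ be the subgraph of $J$ formed by the cliques of the switches in $R$ and the edges that correspond to external edges in $R$. A tree of $J$ is \emph{at} $R$ if all its vertices are at $R$, and \emph{inside} $R$ if all its vertices are inner half-edges of $R$.

\begin{lemma}\label{noclique}
There is a polynomial $t(m)$ such that $J$ has no $K_{t(m)}$ minor.
\end{lemma}

\begin{proof}
Put $n_{\ell+1}=m$, and $n_i=300q^3n_{i+1}^2$ for $i=\ell,\dots,0$. Let $t$ be an even integer that is a sufficiently large constant multiple of $qn_0^2$, and suppose that $J$ has a $K_t$ minor. We shall find an assembly that is a switch, contains an external edge, and contains no pendant edge. Using it in place of the switches it contains contradicts the choice of the partition.

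\smallskip
\noindent\emph{Step 1: a rich frame.}
Choose a spanning tree in each branch set, and shift so that all tree edges have label $1$. Split the trees into two halves, and choose an edge from each tree of the first half to each tree of the second. At least $t^2/(4q)$ of these edges have the same label. Shifting all trees of the second half by one element makes this label $1$. These edges form a simple graph of average degree at least $t/(2q)$ on the trees, which has a $K_{2n_0}$ minor~\cite{Kos}. We obtain a $(\{1\},n_0)$-rich frame.

Apply Lemma~\ref{grow} with $n=n_1,n_2,\dots$ as long as $\Lambda\ne\Gamma$ and outcome (i) occurs. Each occurrence at least doubles $|\Lambda|$, so there are at most $\ell$ of them. We end with some $n\ge m$ and a $(\Sigma,300q^3n^2)$-rich frame for which $\Lambda=\Gamma$ or (ii) holds.

\smallskip
\noindent\emph{Step 2: an assembly with labels in $\Lambda$.}
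We find an assembly $R_0\subseteq G$ with at most $17qn$ ports such that some tree of the frame is at $R_0$, and
\begin{equation}\label{eq:bal}
\text{every walk in $R_0$ between half-edges of trees inside $R_0$ has its label in $\Lambda$.}
\end{equation}
If $\Lambda=\Gamma$, take $R_0=G$. Otherwise, take $X$ and $\mathcal F$ from (ii), and let $X'$ be the set of external edges with a half in $X$.

The trees containing no half of an edge of $X'$ lie at one component of $Q\setminus X'$, because they are pairwise linked. For each bridge $e$ of this component, those among these trees that contain no half of $e$ all lie on one side of $e$. Orient $e$ towards that side. Some edge-block of the component has all incident bridges oriented towards it. Let $R_0$ be the corresponding assembly. Every tree containing no half of an edge of $X'\cup\partial R_0$ is inside $R_0$.

Each port of $R_0$ belongs to an edge of $X'$, to a pendant edge, or to another bridge of $Q\setminus X'$. As $G$ is bridgeless, the far side of a bridge of the last kind contains an end of an edge of $X'$. These far sides are disjoint. So $R_0$ has at most $2|X|+m\le17qn$ ports. Hence all but at most $2(8qn+17qn)=50qn$ trees are inside $R_0$, including at least two trees of $\mathcal F$.

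The image of $R_0$ in $Q$ is bridgeless and has edges. So $R_0\subseteq G$, each switch of $R_0$ has at least two inner half-edges, and the subgraph $J_0$ of $J$ induced by the inner half-edges is 2-connected. Also, $J_0$ avoids $X$. Every walk in $R_0$ between inner half-edges yields a walk in $J_0$ with the same label. Indeed, a passage through a switch from $x$ to $y$ becomes one edge if $x\ne y$, and becomes two edges through another inner half-edge if $x=y$. Thus (ii) gives~\eqref{eq:bal}.

\smallskip
\noindent\emph{Step 3: the switch.}
Among the assemblies $R\subseteq R_0$ such that some tree is at $R$, choose one with the fewest ports. Let $Z$ be its set of ports, and let $z=|Z|\le17qn$. Since the trees are pairwise linked, every tree containing no half of an edge of $\partial R$ is inside $R$. So all but at most $2z$ trees are inside $R$. In particular, $R$ contains an external edge.

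We verify condition (b) of Lemma~\ref{attach} for $R^\circ$, $Z$, and the trees inside $R$. Let $(X_1,X_2)$ be a separation of $R^\circ$ with $Z\subseteq X_1$ and some tree $T$ contained in $X_2\setminus X_1$. Take the switches having a port in $X_2\setminus X_1$, together with the external edges of $R$ between them. All ports of these switches lie in $X_2$. Let $R'$ be the component of this subgraph at which $T$ lies. A port of $R'$ either lies in $Z$, and hence in $X_1\cap X_2$, or belongs to an edge of $R$ leading to a switch that was not taken. Such an edge has a half in $X_1\cap X_2$. So $R'$ has at most $|X_1\cap X_2|$ ports, and the choice of $R$ gives $|X_1\cap X_2|\ge z$.

Lemma~\ref{attach} now yields a family $\mathcal C$ containing all but at most $3z$ trees of the frame, and disjoint paths $P_x$, for $x\in Z$, from $x$ to distinct trees of $\mathcal C$.

Let $W_1,\dots,W_p$ be walks in $R$ between distinct ports, where $W_i$ goes from $x_i$ to $y_i$. By \eqref{eq:bal}, the walk obtained by following $P_{x_i}$ backwards, then $W_i$, and then $P_{y_i}$ has a label $\gamma_i\in\Lambda$. Write $\gamma_i$ as a product of fewer than $q$ elements of $\Sigma$. For each factor $s$, choose an edge with label $s$ between two trees of $\mathcal C$ that have not been used before and contain no end of a path $P_x$. This is possible, because at most $(4+q)z<300q^3n^2$ trees are ever unavailable.

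Joining the chosen edges in order by links and paths inside trees, we connect the ends of $P_{x_i}$ and $P_{y_i}$ by a path with label $\gamma_i$. We obtain disjoint paths in $R^\circ$ from $x_i$ to $y_i$ with the labels of the walks $W_i$. By Observation~\ref{straighten}, $R$ is a switch.
\end{proof}

\begin{lemma}\label{tw}
The treewidth of $Q$ is bounded by a polynomial in $m$ and $w$.
\end{lemma}

\begin{proof}
Put $t=t(m)$ and $r=(2g(t)+1)(w+3)+8$. By Proposition~\ref{flat}(a), it suffices to show that $Q$ has no $g(r+t)$-wall. Suppose it has one. Replace each of its vertices by a path on the two or three half-edges that the wall uses there. This gives a wall in $J$ whose nails lie at distinct switches. Take $A$, $W'$ and $(Y_1,Y_2)$ from Proposition~\ref{flat}(b). Let $A'$ be the set of external edges with a half in $A$, and let $d'$ be the cut function of $Q\setminus A'$.

Call $U\subseteq V(Q)$ \emph{tiny} if the half-edges at $U$ meet at most four rows and at most four columns of $W'$. Call a nail of $W'$ \emph{deep} if it avoids the first four and the last four rows and columns.

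From a deep nail we can follow its row in both directions, and its column in the direction of its third edge. These three paths are edge-disjoint, and each of them leaves every tiny set. So a tiny set $U$ containing a deep nail has $d'(U)\ge3$. If $U$ contains two deep nails, then $d'(U)\ge4$. Indeed, if they lie on different rows, each of these rows gives two edges. If they lie on the same row, this row gives two edges and the two column paths give two more.

\smallskip
\noindent\emph{Claim:} Every deep nail $x$ lies in a tiny set $U$ with $d'(U)\le3$.

\smallskip
\noindent\emph{Proof of claim:} Let $B$ be the switch of $x$, and let $L$ be the set of its ports outside $A$. As $x\in Y_2\setminus Y_1$ and $L$ is a clique, $L\subseteq Y_2$. Suppose that $J\setminus A$ has four disjoint paths from $L$ to $Y_1$. We may assume that they lie in $J[Y_2]$. Two edges of the clique $L$ then join them into two disjoint paths with alternating ends, which is impossible. So some set $S$ of at most three vertices separates $L$ from $Y_1$ in $J\setminus A$.

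Delete from $Q\setminus A'$ the edges with a half in $S$, and let $U$ be the vertex set of the component containing $B$. Then $d'(U)\le3$. Every half-edge at $U$ outside $A\cup S$ can be reached from $L$ in $J\setminus(A\cup S)$, so it is not in $Y_1$. Thus at most three pegs lie at $U$, and so at most one row lies entirely at $U$. At most three further rows meet $U$, since $d'(U)\le3$. Consequently no column lies entirely at $U$, and at most three columns meet it. This proves the claim.

\smallskip
For each deep nail $x$, choose a minimal set $U_x$ as in the claim. It contains no other deep nail. For $x\ne y$, we have $d'(U_x\setminus U_y)+d'(U_y\setminus U_x)\le6$, and both terms are at least $3$. By minimality, $U_x$ and $U_y$ are disjoint. Hence all but at most $2g(t)$ of the sets $U_x$ are incident with no edge of $A'$, and these define cuts of size three in $Q$.

By the choice of $r$, the wall $W'$ contains a $(w+1)$-wall whose nails and pegs are all deep nails $x$ of $W'$ for which $U_x$ defines such a cut. It projects to a $(w+1)$-wall in $Q$. As switches are connected, this wall lifts to a $(w+1)$-wall in $G$. The cuts defined by the sets $U_x$ show that the lifted wall is thin, a contradiction.
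\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The ports of a switch form a clique in $J$, so by Lemma~\ref{noclique} there are fewer than $t(m)$ of them. Lemma~\ref{tw} bounds the treewidth of the quotient.
\end{proof}

\section{Erdős–Pósa for graphs without large thin walls}\label{sec:ep}

Fix $G$, $\mathcal D$, $h$ and $k$ as in Theorem~\ref{thm:main}, and put
\[
m=2hk,\qquad \rho=\max\{m,\rho(m,w(G))\},\qquad \beta=(\ell+1)\rho,\qquad\theta=\beta\rho+1 .
\]
All tangles in this section have order $\theta$. Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:bound}
Either $G$ contains $k$ edge-disjoint $\mathcal D$-routings, or some set of at most $1260\,\theta^2m^7$ edges meets all $\mathcal D$-routings.
\end{theorem}

Let $K$ be an edge-block of $G$. For $X\subseteq V(K)$, let $\widehat X$ be the union of the vertex sets of the components of $G\setminus E(K)$ that meet $X$. Each such component contains exactly one vertex of $K$, so $d_G(\widehat X)=d_K(X)$. In particular, $w(K)\le w(G)$.

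Consider a tangle of $K$, with cuts and boundaries taken in $K$. A trail in $K$ is \emph{wide} if it meets every large set $X$ with $d(X)\le\beta$. A region is \emph{large} if its vertex set is large.

The labels of the closed walks at a given vertex of a region form a subgroup of $\Gamma$, whose order does not depend on the vertex. A large region $Y$ is \emph{stable} if $|\partial Y|\le\ell\rho$ and every large region $C\subseteq Y$ with $|\partial C|\le|\partial Y|+\rho$ has a group of the same order as $Y$. Stable regions exist: start with $Y=K$, and replace $Y$ by $C$ as long as this decreases the order of the group. This can happen at most $\ell$ times.

An \emph{outline} of a trail $P$ of $G$ consists of one or two subtrails, its \emph{pieces}, in one of the following forms.
\begin{itemize}
\item The only piece is $P$.
\item The pieces are an initial subtrail $P_1$ and a final subtrail $P_2$ of $P$, and there are an edge-block $K$, a tangle of $K$ and a stable region $Y$ such that $P^K\subseteq Y$ and both $P_1^K$ and $P_2^K$ are wide.
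\end{itemize}
A \emph{plan} is a $\mathcal D$-routing together with an outline of each of its trails. A plan has at most $2h$ pieces, and there are finitely many plans.

\begin{lemma}\label{complete}
If there are $k$ plans such that no piece of one shares an edge with a piece of another, then $G$ contains $k$ edge-disjoint $\mathcal D$-routings.
\end{lemma}

\begin{proof}
We reroute the trails of the plans in each edge-block separately. Every bridge used by a trail lies in one of its pieces, so no bridge is used twice.

Fix an edge-block $K$. For each of the at most $hk$ trails $P$ that meet $K$, attach a pendant edge to $K$ at each end of $P^K$. Take the switch partition given by Theorem~\ref{thm:partition}. For each such $P$, we find a walk in $K$ with the same ends and label as $P^K$, whose external edges lie in pieces of $P$ and are traversed only once. Observation~\ref{straighten} then turns these walks into edge-disjoint trails, which proves the lemma.

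If the outline of $P$ has one piece, or refers to another edge-block, then $P^K$ lies in a piece, and we take $P^K$ itself. So suppose that the outline refers to a tangle of $K$ and a stable region $Y$.

We first show that some switch is large. Take a tree-decomposition of the quotient with bags of size at most $\rho$. At most $\rho^2<\theta$ external edges are incident with any bag. By Observation~\ref{tangle}, for each bag, either one of its switches is large, or some component of the quotient minus the bag corresponds to a large subset of $V(K)$. Suppose that the second case holds for every bag, and let each node of the decomposition point towards the branch containing its large component. Then two adjacent nodes point to each other. Their large components are disjoint, a contradiction.

Let $B$ be a large switch. Every component $C$ of the subgraph $B\cap Y$ satisfies $\partial C\subseteq\partial B\cup\partial Y$, and $|\partial B\cup\partial Y|\le|\partial Y|+\rho\le\beta$. By Observation~\ref{tangle}, one such component $C$ is large. So both $P_1$ and $P_2$ meet $C$.

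Let $x$ and $y$ be the first and the last visit of $P$ to $C$. The subtrail from $x$ to $y$ lies in $Y$. Since $Y$ is stable, the closed walks at $x$ in $C$ have the same labels as those in $Y$. Hence $C$ contains a walk from $x$ to $y$ with the same label as this subtrail. Substitute it into $P^K$. The new part uses no external edge, and the remaining parts lie in $P_1$ and $P_2$.
\end{proof}

Let $\mathcal T$ be a tangle of $G$. A trail is \emph{$\mathcal T$-light} if there is a small set $N$ with $d(N)\le\beta$ that contains an end of each of its edges.

\begin{lemma}\label{light}
For every tangle $\mathcal T$ of $G$, there is a set $Z_{\mathcal T}$ of at most $\beta$ edges such that every trail avoiding $Z_{\mathcal T}$ has an outline whose pieces are $\mathcal T$-light.
\end{lemma}

\begin{proof}
One component of $G$ is large. Orient each of its bridges towards its large side, and let $K$ be an edge-block of this component with all incident bridges oriented towards it. Declaring $X\subseteq V(K)$ large when $\widehat X$ is large defines a tangle of $K$. Let $Y$ be a stable region for this tangle, and put $Z_{\mathcal T}=\partial Y$.

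If $S$ is a trail such that $S^K$ is not wide, then $V(S)$ lies in a small set $N$ of $G$ with $d(N)\le\beta$. Indeed, if $S$ misses $K$, then it lies outside the large component or on the small side of a bridge. Otherwise $S^K$ misses a large set $X$ with $d_K(X)\le\beta$, and then $S$ misses $\widehat X$.

Let $P$ avoid $Z_{\mathcal T}$. If $P^K$ is not wide, take the outline whose only piece is $P$. If $P^K$ is wide, then it meets $Y$, and so it lies in $Y$. Take the shortest initial subtrail $P_1$ for which $P_1^K$ is wide. Either $P_1$ has no edge, or the previous paragraph applies to $P_1$ with its last step removed. In both cases $P_1$ is $\mathcal T$-light. Choose $P_2$ symmetrically.
\end{proof}

\begin{lemma}\label{split}
Let $\omega$ be a non-negative weight function on $V(G)$, let $\eta>0$, and let $n\ge\max\{1,\omega(V(G))/\eta\}$. Then $V(G)$ has a partition into at most $n$ parts, with at most $\theta n$ edges between different parts, such that each part $R$ has a tangle $\mathcal T_R$ of $G$ with $\omega(R\cap N)<3\eta$ for every small set $N$.
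\end{lemma}

\begin{proof}
Start with one part. As long as there are a part $R$ and a set $X$ with $d(X)<\theta$ such that $R\cap X$ and $R\setminus X$ both have weight at least $\eta$, split $R$ into these two sets. The bounds on the numbers of parts and edges follow.

Let $R$ be a final part. If $\omega(R)<3\eta$, take the tangle defined by any vertex. Otherwise, declare a set $N$ with $d(N)<\theta$ small when $\omega(R\cap N)<\eta$. Exactly one side of each such cut is small, and three small sets cannot cover $R$. So this defines a tangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that no set of at most $1260\,\theta^2m^7$ edges meets all $\mathcal D$-routings, and put $\varepsilon=1/(7\theta m^4)$. The \emph{load} of a plan on an edge is the number of its pieces containing that edge. We construct probability distributions $\mu_1,\dots,\mu_k$ on plans such that, for each $j$:
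\begin{enumerate}
\item[(1)] under $\mu_j$, the expected load on every edge is at most $\varepsilon$;
\item[(2)] for each plan $\sigma$ in the support of $\mu_j$, if plans are drawn from $\mu_1,\dots,\mu_{j-1}$, then the expected number of their pieces sharing an edge with a piece of $\sigma$ is less than $1/k$.
\end{enumerate}
This suffices. Draw one plan from each distribution, independently. By (2), with positive probability no two of them have pieces with a common edge, and then Lemma~\ref{complete} applies.

Suppose that $\mu_1,\dots,\mu_{j-1}$ have been constructed. Call the pieces of the random plans drawn from them \emph{old}. By the minimax theorem, it is enough to prove the following.

\smallskip
\noindent\emph{Claim:} For every probability distribution $\xi$ on $E(G)$, some plan $\sigma$ satisfies the inequality in (2) and has $\sum_S\xi(E(S))\le\varepsilon$, where $S$ ranges over its pieces.

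\smallskip
\noindent\emph{Proof of claim:} Let $\omega_1(v)$ be the expected number of old pieces starting at $v$, and let $\omega_2(v)=\xi(\delta(\{v\}))$. The total weights are at most $m$ and $2$, respectively. Apply Lemma~\ref{split} to $\omega_1$ and to $\omega_2$, with
\[
\eta_1=\frac1{6m},\quad n_1=6m^2,\qquad\text{and}\qquad \eta_2=\frac{\varepsilon}{3m},\quad n_2=42\,\theta m^5 .
\]
Let $\mathcal P_1,\mathcal P_2$ be the resulting partitions, and let $Z_i$ be the set of edges between different parts of $\mathcal P_i$. Let $Z$ consist of
\begin{itemize}
\item the sets $Z_1$ and $Z_2$;
\item the set $Z_{\mathcal T_R}$ from Lemma~\ref{light}, for every part $R$ of either partition;
\item for all $R_1\in\mathcal P_1$ and $R_2\in\mathcal P_2$ whose tangles disagree on some set $X$ with $d(X)\le\beta$, the cut $\delta(X)$ for one such $X$.
\end{itemize}
Then $|Z|\le5\theta n_1n_2=1260\,\theta^2m^7$. So some $\mathcal D$-routing avoids $Z$.

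Let $P$ be one of its trails. It lies in $R_1\cap R_2$ for some $R_1\in\mathcal P_1$ and $R_2\in\mathcal P_2$. We show that $P$ has an outline whose pieces are light for both $\mathcal T_{R_1}$ and $\mathcal T_{R_2}$. If these tangles agree on all sets $X$ with $d(X)\le\beta$, apply Lemma~\ref{light} to either of them. Otherwise $P$ lies on one side of a cut of size at most $\beta$ on which they disagree. This side is small for one of the two tangles, so every subtrail of $P$ is light for that tangle. Apply Lemma~\ref{light} to the other one. These outlines define a plan $\sigma$.

Let $S$ be a piece of $\sigma$, contained in $R_1\cap R_2$. For $i=1,2$, let $N_i$ witness that $S$ is $\mathcal T_{R_i}$-light. Every edge of $S$ has an end in $R_2\cap N_2$, so
\[
\xi(E(S))\le\omega_2(R_2\cap N_2)<3\eta_2=\varepsilon/m .
\]
An old piece sharing an edge with $S$ has a vertex in $R_1\cap N_1$. So it either starts in this set or uses an edge of $\delta(N_1)\cup Z_1$. The latter set has at most $\beta+6\theta m^2\le7\theta m^2$ edges. By (1), each edge lies in at most $k\varepsilon\le m\varepsilon/2$ old pieces in expectation. Hence the expected number of old pieces sharing an edge with $S$ is less than
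\[
3\eta_1+7\theta m^2\cdot\frac{m\varepsilon}{2}=\frac1m .
\]
Summing both estimates over the at most $2h=m/k$ pieces of $\sigma$ proves the claim, and the theorem.
\end{proof}

\section{Erdős–Pósa for immersions}

Let $H$ have $h>0$ edges, and let $\Gamma$ be trivial. Each injection $\phi:V(H)\to V(G)$ defines a request, with one demand $(\phi(u),\phi(v),1)$ for each edge $uv$ of $H$. Let $\mathcal D_H$ be the family of these requests. Every $H$-immersion is a $\mathcal D_H$-routing. Conversely, shortening the trails of a $\mathcal D_H$-routing to paths gives an $H$-immersion.

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
An $r$-wall with $r\ge3$ has two nails joined by three edge-disjoint paths. If the wall is thin, a minimum cut of $G$ between these nails is a bond of size three. So $w(G)=2$, and we apply Theorem~\ref{thm:main} to $\mathcal D_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
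For (a), keep only the requests defined by the prescribed injections. For (b), take $\Gamma$ of order two, and give every edge and every demand the non-identity label.

For (c), isolated vertices of $H$ only impose the condition $|V(G)|\ge|V(H)|$, so we may assume that there are none. The disjoint union of $k$ copies of $H$ is then a planar subcubic graph with $O(hk)$ vertices and edges. It is a minor of a grid of side $O(hk)$~\cite{RST}. Being subcubic, it therefore has a subdivision in every $r$-wall with $r\ge chk$, for an absolute constant $c$. So either $G$ contains $k$ edge-disjoint $H$-immersions, or $w(G)<chk$ and Theorem~\ref{thm:main} gives a polynomial bound.
\end{proof}

Odd cycles are obtained from the labelling in (b) and the requests with a single demand $(v,v,\gamma)$, where $\gamma\ne1$. For an arbitrary graph $G$, we may also apply Theorem~\ref{thm:imm} after doubling every edge. This gives a polynomial bound in Liu's half-integral theorem~\cite{Liu}, where the $k$ immersions together may use each edge twice.

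\section{Discussion}

The dependence on $w(G)$ in Theorem~\ref{thm:main} cannot be removed, even for $h=1$, $k=2$ and the trivial group. This is shown by a standard example~\cite{GVY}. In the elementary $r$-wall, for each $i$, request a path from the left end of row $i$ to the right end of row $r+1-i$. No two routings are edge-disjoint, but at least $r/2$ edges are needed to meet them all.

In a strong immersion, the paths must avoid the other branch vertices. Theorem~\ref{thm:main} does not extend to demands with forbidden vertices, even in graphs of bounded pathwidth. The following example is in the spirit of the condensed wall of \cite{BHJ}. Take vertices $b_0,\dots,b_n$ and disjoint paths $C_1,\dots,C_n$, each with $2n$ vertices. Join the vertices of $C_i$ alternately to $b_{i-1}$ and to $b_i$. For $1<i<n$, the $i$th request asks for a path from $b_0$ to $b_{i-1}$, a path from $b_i$ to $b_n$, and a path between the ends of $C_i$ that avoids $b_{i-1}$ and $b_i$. Each of its routings uses all edges of $C_i$, and deleting these edges separates $b_{i-1}$ from $b_i$. So no two routings are edge-disjoint. Yet some routing survives the deletion of any $n-3$ edges.

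Our polynomials have large degree, mostly because of Proposition~\ref{flat}, and the degree of $f_\Gamma$ depends on $\Gamma$. It would be interesting to know whether the gap in Theorem~\ref{thm:imm} can be lowered to $h^{O(1)}k\log(k+1)$, and whether the bound in Theorem~\ref{thm:main} can be made polynomial in $|\Gamma|$ as well.

\end{document}
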